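\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\MO}{\mathrm{MO}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Sharp singular extension of critical Sobolev mappings]
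{Singular extension of critical Sobolev mappings under a sharp polynomial weak-type estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a map in $W^{m/(m+1),m+1}(\Sp^m,\N)$ of Gagliardo energy $E$ has an $\N$-valued extension to the ball whose weak-$L^{m+1}$ energy is at most $C(E+E^{m+1})$. The best previous bound was exponential in $E$. The same estimate holds on the half-space, and on the hyperbolic space with the exponent $m+2$. The constant depends only on $m$ and on the reach of $\N$. For $m\ge2$, these uniform bounds are optimal up to a constant factor, and one fixed compact target attains them up to a power of $\ln E$. For a compact target, a linear estimate holds exactly when $\pi_1(\N),\dots,\pi_{m-1}(\N)$ are finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $m\ge1$ and $1<p<\infty$. By Gagliardo's theorem \cite{Gagliardo}, the traces on the sphere $\Sp^m$ of the functions in $W^{1,p}(\B^{m+1})$ are exactly the functions in $W^{1-1/p,p}(\Sp^m)$, and each of these has an extension whose energy is bounded by a multiple of its fractional energy.

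Both assertions can fail for mappings into a compact connected Riemannian manifold $\N$, which we regard as a submanifold of $\R^\nu$ by Nash's theorem. The obstructions are described by the homotopy groups of $\N$ \cite{HardtLin,BethuelDemengel,Bethuel,MVS,VS_ext}. We consider the critical exponent $p=m+1$. The trace space $W^{m/(m+1),m+1}(\Sp^m,\N)$ then consists of the measurable maps $u\colon\Sp^m\to\N$ for which
\[
 \E(u)=\iint\frac{d(u(y),u(z))^{m+1}}{|y-z|^{2m}}\dif y\dif z<\infty,
\]
where $d$ is the geodesic distance on $\N$. We use the same definitions on $\R^m$. If $\pi_m(\N)$ is nontrivial, some of these maps have no extension in $W^{1,m+1}(\B^{m+1},\N)$ \cite{BethuelDemengel}.

Petrache and Rivi\`ere \cite{PR} proposed to allow point singularities and to estimate instead the \emph{weak-type energy}
\[
 \W_M(U)=\sup_{s>0}\,s^{m+1}\,\mathcal H^{m+1}\bigl(\{x\in M : |\D U(x)|\ge s\}\bigr)
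\]
on $M=\B^{m+1}$. They treated maps in $W^{1,m}(\Sp^m,\Sp^m)$ for $m\le3$. Petrache and Van Schaftingen \cite{PVS} obtained, for every $m$ and every compact $\N$, a bound that is doubly exponential in $\E(u)$. Bulanyi and Van Schaftingen \cite{BVS} improved it to
\begin{equation}\label{eq:BVS}
 \W_{\B^{m+1}}(U)\le A\exp\biggl(B\iint_{d(u(y),u(z))\ge\delta}\frac{\dif y\dif z}{|y-z|^{2m}}\biggr)\,\E(u),
\end{equation}
with a similar bound on the number of singular points. Dipasquale \cite{Dipasquale} carried the exponential bound over to noncompact targets of positive reach. To our knowledge, no better general estimate is known.

We replace the exponential by a power and we identify the best exponent. Throughout, $\N\subset\R^\nu$ is a smooth connected submanifold without boundary which is a closed subset of $\R^\nu$. It has \emph{reach at least $\rho$} if every point at distance less than $\rho$ from $\N$ has a unique nearest point in $\N$. Every compact $\N$ has positive reach. The nonlinear part of our estimates involves only the truncated energy
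\[
 \G_\delta(u)=\iint\Bigl(\frac{d(u(y),u(z))}{\delta}-1\Bigr)_+\frac{\dif y\dif z}{|y-z|^{2m}}
 \le\frac{\E(u)}{\delta^{m+1}}.
\]

\begin{theorem}\label{thm:ball}
For every $m\ge1$ there are constants $C,\eta>0$, depending only on $m$, with the following property. If $\N$ has reach at least $\rho$ and $\delta=\eta\rho$, then every $u\in W^{m/(m+1),m+1}(\Sp^m,\N)$ is the trace of a map $U\in W^{1,1}(\B^{m+1},\N)$ such that
\begin{equation}\label{eq:ball}
 \W_{\B^{m+1}}(U)\le C\bigl(\E(u)+\rho^{m+1}\G_\delta(u)^{m+1}\bigr).
\end{equation}
The map $U$ is locally Lipschitz outside a set of at most $C\G_\delta(u)$ points.
\end{theorem}

When $\N$ is compact, $\G_\delta(u)$ is at most $\diam\N/\delta$ times the gap potential that appears in \eqref{eq:BVS}. Hence \eqref{eq:ball} implies
\[
 \W_{\B^{m+1}}(U)\le A\biggl(1+\iint_{d(u(y),u(z))\ge\delta}\frac{\dif y\dif z}{|y-z|^{2m}}\biggr)^{m}\E(u),
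\]
and the number of singular points is linear in the gap potential.

The same estimate holds on the half-space $\R^{m+1}_+=\R^m\times(0,\infty)$.

\begin{theorem}\label{thm:half}
With $C,\N,\rho,\delta$ as in Theorem~\ref{thm:ball}, every $u\in W^{m/(m+1),m+1}(\R^m,\N)$ is the trace of a map $U\in W^{1,1}_{\mathrm{loc}}(\overline{\R}{}^{m+1}_+,\N)$ such that
\[
 \W_{\R^{m+1}_+}(U)\le C\bigl(\E(u)+\rho^{m+1}\G_\delta(u)^{m+1}\bigr).
\]
The map $U$ is locally Lipschitz outside a set of at most $C\G_\delta(u)$ points.
\end{theorem}

The weak-type energy is not conformally invariant. On the hyperbolic space $\Hy^{m+1}$, that is, on the ball with the measure and the norm of $\D U$ given by the Poincar\'e metric, the exponent is different.

\begin{theorem}\label{thm:hyp}
The map $U$ of Theorem~\ref{thm:ball} can be chosen so that, in addition,
\[
 \W_{\Hy^{m+1}}(U)\le C\bigl(\E(u)+\rho^{m+1}\G_\delta(u)^{m+2}\bigr).
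\]
\end{theorem}

To discuss optimality, let $M$ be one of the three spaces above and set
\[
 \gamma_{M,\N}(E)=\sup_{\E(u)\le E}\ \inf_U\ \W_M(U),
\]
where $U$ runs over the $\N$-valued extensions of $u$ in the Sobolev class of the corresponding theorem. Put $\kappa=m+1$ for the ball and the half-space, and $\kappa=m+2$ for the hyperbolic space. The theorems above give $\gamma_{M,\N}(E)\le C(m)(E+E^\kappa)$ for all targets of reach at least $1$.

\begin{theorem}\label{thm:sharp}
Let $m\ge2$. There are constants $c,E_0>0$, depending only on $m$, such that the following holds for each of the three spaces $M$.
\begin{enumerate}
\item[(i)] For every $E\ge E_0$ there is a compact hypersurface $\N\subset\R^{m+1}$ of reach at least $1$ such that $\gamma_{M,\N}(E)\ge cE^\kappa$.
\item[(ii)] There is one compact manifold $\N$ such that for every $E\ge E_0$,
\[
 \gamma_{M,\N}(E)\ge
 \begin{cases}
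 c\,E^{m+1}/(\ln E)^{m^2-1}&\text{if $M=\B^{m+1}$ or $M=\R^{m+1}_+$},\\
 c\,E^{m+2}/(\ln E)^{m^2+m-1}&\text{if $M=\Hy^{m+1}$}.
 \end{cases}
\]
\end{enumerate}
\end{theorem}

The best bound valid for all targets of a given reach is thus of exact order $E^\kappa$. The exponent $\kappa$ cannot be lowered even if the constant may depend arbitrarily on the compact target. We do not determine the best logarithmic factor for a fixed compact target.

Finally, we identify the compact targets for which the growth is linear.

\begin{theorem}\label{thm:linear}
Let $m\ge1$, let $\N$ be compact and let $M$ be one of the three spaces. If $\pi_1(\N),\dots,\pi_{m-1}(\N)$ are finite, then $\gamma_{M,\N}(E)\le CE$ for all $E>0$. Otherwise $\gamma_{M,\N}(E)\ge cE^{1+1/m}$ for all large $E$. The constants $C,c>0$ depend on $m$ and $\N$.
\end{theorem}

The growth is therefore linear for every compact target when $m=1$, and for $\N=\Sp^n$ when $n\ge m$. Theorem~\ref{thm:linear} is a weak-type counterpart of results of Bethuel \cite{Bethuel}, Mironescu and Van Schaftingen \cite{MVS} and Van Schaftingen \cite{VS_ext} on linear strong-type estimates. Its proof adapts their ideas and the finiteness argument of Ferry and Weinberger \cite{FW}.

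Let us describe the construction. As in \cite{PVS,BVS}, we start from a linear extension $V$ of $u$. It is close to $\N$ outside a bad set that can be covered by $n\lesssim\G_\delta(u)$ hyperbolic unit balls. In \cite{PVS,BVS} the bad set is enclosed in balls or cubes, which are then filled by homogeneous extension. These can have hyperbolic diameter of order $n$, and the homogeneous extension then distorts lengths by a factor exponential in $n$.

We enclose the bad set instead in disjoint \emph{hulls} of total hyperbolic volume $O(n)$. They play the role of convex hulls, whose volume was shown to be linear by Benjamini and Eldan \cite{BE}. They are obtained by a merging procedure like the one used for balls in \cite{VS_gap}. On the lower boundary of a hull we have a map on $\R^m$ which oscillates at scale $t_j$ near $y_j$, for $O(n)$ pairs $(y_j,t_j)$. The main observation is that the monotone map
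\[
 y\longmapsto y+\sum_j\frac{y-y_j}{\sqrt{|y-y_j|^2+t_j^2}}
\]
expands lengths by a factor at least of order $1/t_j$ near each $y_j$, while it moves points by only $O(n)$. The costs of the different scales are thus added rather than multiplied. A localized form of this change of variables gives an extension with
\begin{equation}\label{eq:pointwise}
 |\D U(x)|\le2|\D V(x)|+C\rho\sum_{j=1}^J\frac1{|x-z_j|},\qquad J\le C\G_\delta(u).
\end{equation}

The lower bounds come from small spheres in $\N$ that have to travel far before they can be contracted. The target in Theorem~\ref{thm:sharp}\,(ii) is modelled on a group of Bridson and Riley \cite[Th.~1]{BR}, which displays this behaviour for loops. We give a version for spheres of any dimension, with a direct proof.

\section{Hulls of the bad set}

Unless stated otherwise, $C$ and $c$ are positive constants depending only on $m$. We write $x=(y,t)$ and $z=(y_z,t_z)$ for points of $\R^{m+1}_+$, and we set $\bar z=(y_z,-t_z)$. The hyperbolic metric $|\mathrm dx|/t$ has distance $d_\Hy$ and measure $\mathrm d\mu=t^{-m-1}\dif x$. If $d_\Hy(x,z)\le R$, then
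\begin{equation}\label{eq:hypball}
 e^{-R}\le t/t_z\le e^R\qquad\text{and}\qquad|x-z|\le(e^R-1)t_z.
\end{equation}
Conversely, bounds on $t/t_z$, $t_z/t$ and $|x-z|/t_z$ give a bound on $d_\Hy(x,z)$. Separated sets are always understood with respect to $d_\Hy$.

\begin{definition}
For a finite nonempty set $B\subset\R^{m+1}_+$, let
\[
 g_B(y)=\min_{b\in B}\bigl(t_b+|y-y_b|\bigr),\qquad
 T_B=3\max_{b\in B}t_b+\max_{b,b'\in B}|y_b-y_{b'}|.
\]
The \emph{hull} of $B$ and its interior are
\[
 K_B=\{(y,t):g_B(y)\le t\le T_B\},\qquad K_B^\circ=\{(y,t):g_B(y)<t<T_B\}.
\]
\end{definition}

The function $g_B$ is $1$-Lipschitz, and $K^\circ_{\{b\}}\subset K_B^\circ$ for every $b\in B$.

\subsection{Mean oscillation and the bad set}

Fix $\varphi\in C_c^\infty(\B^m_1)$ with $\int\varphi=1$. A map $u\colon\R^m\to\N$ with $\E(u)<\infty$ is locally integrable, and we set
\[
 V(y,t)=\int_{\R^m}u(y-tw)\varphi(w)\dif w .
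\]

\begin{proposition}\label{prop:bad}
We have $\int_{\R^{m+1}_+}|\D V|^{m+1}\le C\E(u)$. Moreover, there is $\eta=\eta(m)>0$ such that for every $\rho>0$ and $\delta=\eta\rho$ there is a finite set $B\subset\R^{m+1}_+$, possibly empty, with $\#B\le C\G_\delta(u)$ and
\begin{equation}\label{eq:good}
 \dist(V(x),\N)+t|\D V(x)|<\rho/2\qquad\text{for every }x\notin\bigcup_{b\in B}K^\circ_{\{b\}}.
\end{equation}
\end{proposition}

\begin{proof}
For $\psi\ge0$ on $\R^m\times\R^m$, let $\langle\psi\rangle(y,t)$ be the mean of $\psi$ over $\B^m_t(y)\times\B^m_t(y)$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
 \int\langle\psi\rangle\dif\mu\le C\iint\psi(w,w')\int_{|w-w'|/2}^\infty\frac{\dif t}{t^{2m+1}}\dif w\dif w'
 \le C\iint\frac{\psi(w,w')}{|w-w'|^{2m}}\dif w\dif w'.
\end{equation}
Let $\MO=\langle|u(w)-u(w')|\rangle$. For each $w'$, both $V(x)-u(w')$ and $t\,\D V(x)$ are means of $u-u(w')$ over $\B^m_t(y)$ against bounded kernels. Averaging over $w'\in\B^m_t(y)$ gives, as in \cite[Prop.~2.2]{BVS},
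\[
 \dist(V(x),\N)+t|\D V(x)|\le C_0\,\MO(x).
\]
The first assertion follows from Jensen's inequality and \eqref{eq:fubini}.

Take $\eta=1/(4C_0)$. The inequality in \eqref{eq:good} then holds outside $\mathcal B=\{\MO\ge2\delta\}$. Let $\{(y_j,s_j)\}_j$ be a maximal $\frac1{10}$-separated subset of $\mathcal B$, and let
\[
 F=\bigl\langle(|u(w)-u(w')|/\delta-1)_+\bigr\rangle.
\]
Since $F(y_j,s_j)\ge1$, we have $F\ge3^{-2m}$ on $\B^m_{s_j}(y_j)\times[2s_j,3s_j]$. These sets all have the same hyperbolic measure and they have bounded overlap. By \eqref{eq:fubini}, there are at most $C\G_\delta(u)$ of them.

By maximality and \eqref{eq:hypball}, every $x\in\mathcal B$ satisfies $|x-(y_j,s_j)|<s_j/9$ for some $j$. Then $s_j/2+|y-y_j|<t<3s_j/2$, so we can take $B=\{(y_j,s_j/2)\}_j$.
\end{proof}

\subsection{Merging hulls}

We group the points of $B$ into clusters whose hulls are far apart and have linear volume.

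\begin{proposition}\label{prop:merge}
For every $R>0$, every finite set $B\subset\R^{m+1}_+$ has a partition $B_1,\dots,B_I$ such that
\[
 d_\Hy(K_{B_i},K_{B_j})>R\quad\text{for }i\ne j,\qquad \mu(K_{B_i})\le C(m,R)\,\#B_i.
\]
\end{proposition}

\begin{proof}
In this proof the constants also depend on $R$. We claim that if $d_\Hy(K_A,K_{A'})\le R$, then
\begin{equation}\label{eq:subadd}
 \mu(K_{A\cup A'})\le\mu(K_A)+\mu(K_{A'})+C.
\end{equation}
We may assume that $T=T_A\le T'=T_{A'}$. Choose $(y_1,t_1)\in K_A$ and $(y_2,t_2)\in K_{A'}$ at distance at most $R$. Then $|y_1-y_a|\le2T$ for all $a\in A$, and $t_2+|y_2-y_1|\le CT$ by \eqref{eq:hypball}. Some $a'\in A'$ satisfies $t_{a'}+|y_2-y_{a'}|\le t_2$. Hence
\begin{equation}\label{eq:close}
 t_{a'}+|y_a-y_{a'}|\le C_1T\qquad\text{for every }a\in A.
\end{equation}
In particular, $T_{A\cup A'}\le CT'$.

Let $(y,t)\in K_{A\cup A'}\setminus(K_A\cup K_{A'})$. If $t>T'$, then $|y-y_{a'}|\le2T_{A\cup A'}\le CT'$, and such points fill a set of measure at most $C$. If $t\le T'$, then $t<g_{A'}(y)$. It follows that $g_A(y)\le t$, and therefore that $t>T$. By \eqref{eq:close}, these inequalities imply
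\[
 t-C_1T<|y-y_{a'}|\le t+C_1T.
\]
Such points fill a set of measure at most $C\int_T^\infty Tt^{m-1}t^{-m-1}\dif t=C$. This proves \eqref{eq:subadd}.

Now start from the partition into singletons, whose hulls all have the same measure. Merge two classes whenever their hulls are at distance at most $R$. The process stops after finitely many steps. By \eqref{eq:subadd}, if $C$ is large enough, every class $A$ that appears satisfies $\mu(K_A)\le C(2\#A-1)$.
\end{proof}

The extension will be modified on a slightly larger set. Fix $b_0\in B$, write $y_0=y_{b_0}$ and $T=T_B$, and define the compact set
\[
 \widehat K_B=\{(y,t):g_B(y)\le2t,\ t\le T\}\ \cup\ \bigl(\overline\B{}^m_{3T}(y_0)\times[T/2,2T]\bigr).
\]

\begin{lemma}\label{lem:net}
Let $Z$ be a maximal $1$-separated subset of $K_B$. Then $\#Z\le C\mu(K_B)$, and every point of $\widehat K_B$ lies within hyperbolic distance $R_0=R_0(m)$ of $Z$.
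\end{lemma}

\begin{proof}
Let $(y,t)\in K_B$. Choose $b\in B$ with $t_b+|y-y_b|\le t$, and let $s=\max(t,3t_b)$, so that $t\le s\le\min(3t,T)$. The cylinder $\B^m_{s/3}(y_b)\times(2s/3,s)$ is contained in $K_B$, has a fixed measure and lies within bounded distance of $(y,t)$. The cylinders associated with the points of $Z$ have bounded overlap, which gives the first assertion.

If $t_b+|y-y_b|\le2t$ and $t\le T$, then $(y,t)$ is within bounded distance of $(y_b,\max(t,t_b))\in K_B$. The points of $\overline\B{}^m_{3T}(y_0)\times[T/2,2T]$ are within bounded distance of $(y_0,T)\in K_B$. Finally, every point of $K_B$ is within distance $1$ of $Z$.
\end{proof}

\subsection{Filling a hull}

The next proposition is the core of the construction.

\begin{proposition}\label{prop:fill}
Let $Z$ be as in Lemma~\ref{lem:net} and let $n=\#Z$. Let $W$ be a smooth map into $\N$, defined on an open set containing $\widehat K_B\setminus K_B^\circ$, with $t|\D W|\le\rho$. Then there are an interior point $a$ of $\widehat K_B$ and a locally Lipschitz map $U\colon\widehat K_B\setminus\{a\}\to\N$ such that $U=W$ on $\partial\widehat K_B$ and, almost everywhere in $\widehat K_B$,
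\begin{equation}\label{eq:fill}
 |\D U(x)|\le C\rho\biggl(\sum_{z\in Z}\frac1{|x-\bar z|}+\frac n{|x-a|}\biggr).
\end{equation}
\end{proposition}

\begin{proof}
Write $g=g_B$, $T=T_B$ and $\widehat K^-=\widehat K_B\cap\{t\le T\}$.

\emph{Step 1: a change of variables.} For $x=(y,t)\in\R^{m+1}_+$ and $z\in Z$, set
\[
 P(x)=\sum_{z\in Z}\frac1{|x-\bar z|},\qquad
 \alpha_z(x)=\frac1{P(x)|x-\bar z|},\qquad
 A_z(y)=\frac{y-y_z}{(|y-y_z|^2+t_z^2)^{1/2}}.
\]
Then $\sum_z\alpha_z=1$. Since $|x-\bar z|\ge t$, we have $|\nabla\alpha_z|\le2\alpha_z/t$. By Lemma~\ref{lem:net},
\begin{equation}\label{eq:P}
 c/t\le P(x)\le n/t\qquad\text{on }\widehat K_B.
\end{equation}
Moreover $|A_z|\le1$, and for every $v\in\R^m$,
\[
 \langle\D A_z(y)v,v\rangle\ge\ell_z(y)|v|^2,\qquad
 \ell_z(y)=\frac{t_z^2}{(|y-y_z|^2+t_z^2)^{3/2}}.
\]
Let $\chi(y,t)=\min\{1,(2-g(y)/t)_+\}$. It equals $1$ where $g\le t$ and $0$ where $g\ge2t$, and it satisfies $|\nabla_y\chi|\le1/t$ and $|\partial_t\chi|\le2/t$. Define
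\[
 \theta(y,t)=y+\frac t6\,\chi(y,t)\sum_{z\in Z}\alpha_z(y,t)A_z(y),\qquad\Theta(y,t)=(\theta(y,t),t).
\]
We have $\sum_z|\nabla_y(\chi\alpha_z)|\le3/t$ and $\sum_z|\partial_t(t\chi\alpha_z)|\le5$. Therefore $|\theta-y|\le t/6$, $|\partial_t\theta|\le1$ and, for every $t$ and almost every $y$,
\begin{equation}\label{eq:monotone}
 \langle\D_y\theta\,v,v\rangle\ge\Bigl(\frac12+\frac t6\,\chi\sum_{z\in Z}\alpha_z\ell_z\Bigr)|v|^2.
\end{equation}

For each $t$, the map $\theta(\cdot,t)$ is thus Lipschitz, strongly monotone and equal to the identity outside a compact set. Hence it is a bijection of $\R^m$ with a $2$-Lipschitz inverse. It follows that $\Theta$ is a locally bi-Lipschitz homeomorphism of $\R^{m+1}_+$. Its inverse has the form $\Theta^{-1}(x)=(Y(x),t)$, where
\begin{equation}\label{eq:DY}
 |\D Y(x)|\le C\bigl\|(\D_y\theta)^{-1}(\Theta^{-1}(x))\bigr\|\le C
\end{equation}
almost everywhere. Since $\Theta$ preserves $t$ and is the identity on $\{g\ge2t\}$, it maps $\widehat K^-$ onto itself. Since $|\Theta^{-1}(x)-x|\le t/6$, we also have
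\begin{equation}\label{eq:Pcomp}
 P(\Theta^{-1}(x))\le2P(x).
\end{equation}

\emph{Step 2: the extension below the height $T$.} For $x\in\widehat K^-$, set
\[
 U(x)=W\bigl(Y(x),\min\{t,g(Y(x))\}\bigr).
\]
The argument of $W$ belongs to $\widehat K_B\setminus K_B^\circ$. So $U$ is well defined and Lipschitz, and it equals $W$ where $g\ge2t$. We claim that
\begin{equation}\label{eq:below}
 |\D U|\le C\rho P\qquad\text{almost everywhere in }\widehat K^-.
\end{equation}
Write $y=Y(x)$. Where $t<g(y)$, we have $U=W\circ\Theta^{-1}$, and \eqref{eq:below} follows from \eqref{eq:DY} and \eqref{eq:P}.

Where $g(y)<t$, the point $(y,g(y))\in K_B$ is within distance $1$ of some $z\in Z$. By \eqref{eq:hypball}, $t_z$ is comparable to $g(y)$ and $|y-y_z|\le Cg(y)$. Consequently
\[
 \ell_z(y)\ge\frac c{g(y)},\qquad\alpha_z(y,t)\ge\frac c{tP(y,t)},\qquad\chi(y,t)=1.
\]
Keeping only this term in \eqref{eq:monotone}, we obtain $\|(\D_y\theta)^{-1}(y,t)\|\le CP(y,t)g(y)$. The map $y\mapsto W(y,g(y))$ has derivative at most $C\rho/g(y)$. By \eqref{eq:DY} and \eqref{eq:Pcomp},
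\[
 |\D U(x)|\le\frac{C\rho}{g(y)}\,P(y,t)\,g(y)\le C\rho P(x).
\]
The set where $t=g(y)$ is negligible, so \eqref{eq:below} holds.

\emph{Step 3: the singular point.} It remains to define $U$ on $Q=\overline\B{}^m_{3T}(y_0)\times[T,2T]$. By \eqref{eq:below} and \eqref{eq:P}, $U$ is $(C\rho n/T)$-Lipschitz on the convex set $\overline\B{}^m_{3T}(y_0)\times[T/2,T]$, and in particular on the bottom face of $Q$. On the rim of this face we have $g\ge2T$, so that $U=W$ there. Setting $U=W$ on the rest of $\partial Q$ gives a $(C\rho n/T)$-Lipschitz map on $\partial Q$. We extend it to $Q$ so that it is constant on the rays issued from the centre $a=(y_0,3T/2)$. Then $|\D U(x)|\le C\rho n/|x-a|$ on $Q$.

A point of $\partial\widehat K_B$ either satisfies $t\le T$ and $g\ge2t$, or lies on the top or lateral face of $Q$. In both cases $U=W$ at that point.
\end{proof}

\section{Proofs of the extension theorems}

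\subsection{Construction of the extension}\label{sec:construction}

Let $\N$ have reach at least $\rho$. The nearest-point projection $\Pi$ is smooth and $2$-Lipschitz on the $\rho/2$-neighbourhood of $\N$ (see \cite[Th.~4.8]{Federer} for the Lipschitz bound). Given $u\colon\R^m\to\N$ with $\E(u)<\infty$, take $V$, $\delta$ and $B$ from Proposition~\ref{prop:bad}. On the open set where the inequality in \eqref{eq:good} holds, the map $W=\Pi\circ V$ is smooth and satisfies $|\D W|\le2|\D V|\le\rho/t$.

Apply Proposition~\ref{prop:merge} with $R=2R_0+1$. By Lemma~\ref{lem:net}, the compact sets $\widehat K_i=\widehat K_{B_i}$ are pairwise disjoint. Hence $W$ is defined near each $\widehat K_i\setminus K^\circ_{B_i}$. We define $U$ on $\widehat K_i$ by Proposition~\ref{prop:fill}, with a net $Z_i$ of cardinality $n_i\ge1$ and a singular point $a_i$. Elsewhere we set $U=W$. Then
\begin{equation}\label{eq:count}
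 I\le\sum_{i=1}^In_i\le C\,\#B\le C\G_\delta(u),\qquad\mu(\widehat K_i)\le Cn_i.
\end{equation}

The map $U$ takes its values in $\N$ and is locally Lipschitz outside $\{a_1,\dots,a_I\}$. Since $m+1\ge2$, it is of class $W^{1,1}$ near each $a_i$. Outside a compact subset of the open half-space, $U=\widetilde\Pi\circ V$, where $\widetilde\Pi$ is a Lipschitz extension of $\Pi$ to $\R^\nu$. As $V$ has trace $u$, we obtain $U\in W^{1,1}_{\mathrm{loc}}(\overline\R{}^{m+1}_+,\N)$ with trace $\widetilde\Pi\circ u=u$.

Since $|x-\bar z|\ge|x-z|$, the estimates \eqref{eq:fill} and \eqref{eq:count} yield \eqref{eq:pointwise}. The list $z_1,\dots,z_J$ consists of the points of the nets $Z_i$ and of the points $a_i$, each $a_i$ being repeated $n_i$ times.

\subsection{Proofs of the polynomial estimates}

We begin with the half-space.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
For any points $z_1,\dots,z_J\in\R^{m+1}$ and any $s>0$, the set $F$ on which $\sum_j|x-z_j|^{-1}\ge s$ is bounded, and
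\[
 s|F|\le\sum_{j=1}^J\int_F\frac{\dif x}{|x-z_j|}\le CJ|F|^{m/(m+1)}.
\]
Therefore
\begin{equation}\label{eq:weak}
 s^{m+1}|F|\le CJ^{m+1}.
\end{equation}
The conclusion follows from \eqref{eq:pointwise}, from \eqref{eq:weak} and from Chebyshev's inequality applied to $\D V$.
\end{proof}

For the other two spaces we use the M\"obius map
\[
 \Psi\colon\B^{m+1}\to\R^{m+1}_+,\qquad\Psi(\xi)=\frac{4(\xi+e)}{|\xi+e|^2}-2e,\qquad e=(0,\dots,0,1).
\]
Its conformal factor is $4/|\xi+e|^2$, and
\begin{equation}\label{eq:mobius}
 |\Psi(\xi)-\Psi(\xi')|=\frac{4|\xi-\xi'|}{|\xi+e|\,|\xi'+e|}.
\end{equation}
It therefore preserves $\E$, $\G_\delta$ and $\int|\D V|^{m+1}$. It identifies each of the three spaces $M$ with the half-space carrying a metric $\phi_M|\mathrm dx|$, where $\phi_M$ is $4/|x+2e|^2$ for the ball, $1$ for the half-space and $1/t$ for the hyperbolic space. In all cases $|\nabla\ln\phi_M|\le2/t$, and
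\begin{equation}\label{eq:WM}
 \W_M(U)=\sup_{s>0}s^{m+1}\int_{\{|\D U|\ge s\phi_M\}}\phi_M^{m+1}\dif x.
\end{equation}

Given a map on $\Sp^m$, we apply the construction of Section~\ref{sec:construction} to its composition $u$ with $\Psi^{-1}$. The map $V\circ\Psi$ belongs to $W^{1,m+1}(\B^{m+1},\R^\nu)$, and $U\circ\Psi=\widetilde\Pi\circ V\circ\Psi$ outside a compact subset of the open ball. Hence $U\circ\Psi\in W^{1,1}(\B^{m+1},\N)$, and its trace is the given map.

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Outside the sets $\widehat K_i$ we use $|\D U|\le2|\D V|$ and Chebyshev's inequality. On $\widehat K_i$, the estimate \eqref{eq:fill} gives
\[
 t|\D U(x)|\le C\rho n_i\bigl(1+t/|x-a_i|\bigr).
\]
For every $s>0$ we have
\[
 \mu\bigl(\{x\in\widehat K_i:1+t/|x-a_i|\ge s\}\bigr)\le Cn_is^{-m-1}.
\]
For $s\le3$ this follows from \eqref{eq:count}. For $s>3$, the points of the set satisfy $|x-a_i|\le t/(s-1)\le t/2$, so that $t$ is comparable to $t_{a_i}$ and the measure is at most $Cs^{-m-1}$. Thus $\widehat K_i$ contributes at most $C\rho^{m+1}n_i^{m+2}$ to $\W_{\Hy^{m+1}}(U)$. We conclude by summing over $i$ and using \eqref{eq:count}.
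\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Let $\xi_j=\Psi^{-1}(z_j)$. By \eqref{eq:mobius} and the triangle inequality,
\[
 \frac{4}{|\xi+e|^2}\,\frac1{|\Psi(\xi)-z_j|}=\frac{|\xi_j+e|}{|\xi+e|\,|\xi-\xi_j|}\le\frac1{|\xi-\xi_j|}+\frac1{|\xi+e|}.
\]
Hence \eqref{eq:pointwise} holds in the ball for $U\circ\Psi$ and $V\circ\Psi$, with $2J$ poles. We conclude by \eqref{eq:weak} as before.
\end{proof}

\subsection{Targets with finite lower homotopy groups}

In this subsection $\N$ is compact and the constants may depend on it. Let $\Delta^k$ be the standard $k$-simplex.

\begin{lemma}\label{lem:finite}
For every $k\ge1$ and $\Lambda>0$ there is $\Lambda'>0$ with the following property. If $f\colon\Delta^k\to\N$ is continuous and its restriction to $\partial\Delta^k$ is $\Lambda$-Lipschitz, then some $\Lambda'$-Lipschitz map $\Delta^k\to\N$ coincides with $f$ on $\partial\Delta^k$. If $\pi_k(\N)$ is finite, this map can be chosen homotopic to $f$ relative to $\partial\Delta^k$.
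\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, there are finitely many such boundary maps $f_1,\dots,f_r$ such that any other one is at uniform distance less than $\rho/2$ from one of them. The extensions of $f_i$ to $\Delta^k$ fall into homotopy classes relative to the boundary, which are in bijection with $\pi_k(\N)$. Choose a Lipschitz map in each class if this group is finite, and in one class otherwise.

If $f|_{\partial\Delta^k}$ is close to $f_i$, then $\Pi((1-s)f+sf_i)$ is a homotopy between these boundary maps, with a Lipschitz constant bounded in terms of $\Lambda$ and $\N$. Attaching this homotopy as a collar induces a bijection from the classes of extensions of $f_i$ to those of $f|_{\partial\Delta^k}$. Attaching it to one of the finitely many chosen maps gives the conclusion.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:linear}]
Let $U$ be the map of Section~\ref{sec:construction}. Consider the Whitney cubes $2^l(j+[0,1]^m)\times[2^l,2^{l+1}]$, with $l\in\Z$ and $j\in\Z^m$. Cut each bottom face into $2^m$ equal cubes, so that faces match, and subdivide barycentrically. This gives a triangulation of $\R^{m+1}_+$ with finitely many simplices up to dilations and horizontal translations. After applying a generic map of this kind, we may assume that no $a_i$ lies on the $m$-skeleton.

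Let $\mathcal L$ be the set of closed $(m+1)$-simplices that meet some $\widehat K_i$. By Lemma~\ref{lem:net} and \eqref{eq:count}, $\#\mathcal L\le C\G_\delta(u)\le C\E(u)$. Let $L$ be the $m$-skeleton of the complex formed by $\mathcal L$. Let $L_0\subset L$ consist of the simplices that are also faces of an $(m+1)$-simplex not in $\mathcal L$. The map $U$ is continuous on $L$. Identifying each simplex affinely with a standard one, $U=W$ is uniformly Lipschitz on the simplices of $L_0$.

For $k=1,\dots,m-1$ in turn, we use Lemma~\ref{lem:finite} to deform the map into a uniformly Lipschitz one on the $k$-simplices of $L$ that are not in $L_0$. The deformation is constant on $L_0$ and on the $(k-1)$-skeleton, and it extends to $L$ by the homotopy extension property. On the $m$-simplices not in $L_0$, we then replace the map by the one given by the first part of the lemma.

Finally, we extend the result homogeneously to each $\sigma\in\mathcal L$ from its barycentre $a_\sigma$, and we keep $W$ on the other simplices. The new extension $U'$ satisfies $|\D U'(x)|\le C/|x-a_\sigma|$ on $\sigma$. The function $\phi_M$ is comparable to a constant on $\sigma$, so $\sigma$ contributes at most $C$ to \eqref{eq:WM}. Therefore
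\[
 \W_M(U')\le C\,\#\mathcal L+C\int|\D V|^{m+1}\le C\E(u).\qedhere
\]
\end{proof}

\section{Lower bounds}

In this section $m\ge2$, and we work in the half-space model \eqref{eq:WM} of the three spaces. We write $\B^+_4=\{x\in\R^{m+1}_+:|x|<4\}$ and $A_L=\{x\in\R^{m+1}_+:1<|x|<e^L\}$.

\subsection{Estimates on slices}

\begin{lemma}\label{lem:Lq}
Let $1\le q<m+1$ and $L\ge1$. With $C=C(m,q)$, we have for each of the three spaces $M$
\begin{equation}\label{eq:Lq1}
 \int_{\B^+_4}|\D U|^q\le C\,\W_M(U)^{\frac q{m+1}},
\end{equation}
and
\begin{equation}\label{eq:Lq2}
 \int_{A_L}\frac{|\D U|^q}{|x|^{m+1-q}}\dif x\le CL^{1-\frac q{m+1}}\,\W_{\Hy^{m+1}}(U)^{\frac q{m+1}}.
\end{equation}
\end{lemma}

\begin{proof}
On a set $F$ of finite measure, the integral of the $q$-th power of a function is at most $C|F|^{1-q/(m+1)}$ times the $q$-th power of its weak-$L^{m+1}$ quasinorm. This gives \eqref{eq:Lq1} for the ball and the half-space, since $\phi_M$ is then comparable to $1$ on $\B^+_4$.

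The left-hand side of \eqref{eq:Lq2} equals $\int_{A_L}(t/|x|)^{m+1-q}(t|\D U|)^q\dif\mu$. The set $\{x\in A_L:2^{-j-1}<t/|x|\le2^{-j}\}$ has hyperbolic measure at most $CL2^{jm}$. The integral is thus at most
\[
 C\sum_{j\ge0}2^{-j(m+1-q)}(L2^{jm})^{1-\frac q{m+1}}\,\W_{\Hy^{m+1}}(U)^{\frac q{m+1}},
\]
and the series converges because $m<m+1$. The same argument with $t/4$ in place of $t/|x|$ gives \eqref{eq:Lq1} for the hyperbolic space.
\end{proof}

\begin{definition}
Let $\T=\R/\Z$ and let $\tau\colon\N\to\T$ be continuous. A map $f\colon\Sp^{m-1}\to\N$ has \emph{depth at least $H$} if for every continuous extension $w\colon\overline\B{}^m\to\N$ of $f$, the liftings of $\tau\circ w$ to $\R$ have oscillation at least $H$.
\end{definition}

\begin{proposition}\label{prop:neck}
Let $L,\lambda,\Lambda\ge1$. Let $h\colon\R\times\Sp^{m-1}\to\N$ be constant on $\{\sigma\ge4L\}$ and on $\{\sigma\le-4L\}$, and assume that
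\[
 d\bigl(h(\sigma,\omega),h(\sigma',\omega')\bigr)\le\Lambda\min\{\lambda r,1+r\},\qquad r=|\sigma-\sigma'|+|\omega-\omega'|.
\]
Assume also that $\tau$ is smooth with $|\D\tau|\le\Lambda$, and that $h(\sigma,\cdot)$ has depth at least $H$ for every $\sigma\in[0,L]$. Then the map $u(e^\sigma\omega)=h(\sigma,\omega)$ satisfies
\[
 \E(u)\le C\lambda^mL,
\]
and every extension $U$ of $u$ satisfies
\[
 \W_M(U)\ge cH^{m+1}\quad\text{for each }M,\qquad\W_{\Hy^{m+1}}(U)\ge cLH^{m+1}.
\]
The constants depend only on $m$ and $\Lambda$.
\end{proposition}

\begin{proof}
In the variables $(\sigma,\omega,\sigma',\omega')$, the measure $|y-z|^{-2m}\dif y\dif z$ has density
\[
 \bigl(4\sinh^2\tfrac{\sigma-\sigma'}2+|\omega-\omega'|^2\bigr)^{-m}.
\]
This is at most $Cr^{-2m}$ for $r\le1$ and at most $Ce^{-mr}$ for $r\ge1$. For fixed $(\sigma,\omega)$, the integral in $(\sigma',\omega')$ in the definition of $\E(u)$ is therefore at most
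\[
 C+C\int_0^1\min\{\lambda r,2\}^{m+1}r^{-m-1}\dif r\le C\lambda^m.
\]
The pairs with $|\sigma|\le4L$ or $|\sigma'|\le4L$ thus contribute at most $C\lambda^mL$. Among the other pairs, only those with $\sigma\sigma'<0$ contribute, and their contribution is at most $C$.

Let $q=m+\frac12$, and suppose that $U\in W^{1,q}(A_{L'},\N)$ for some $L'\in[1,L]$. For almost every $R\in(1,e^{L'})$, the restriction of $U$ to the hemisphere $\Sigma_R=\{x\in\R^{m+1}_+:|x|=R\}$ belongs to $W^{1,q}$ and has trace $u|_{\partial\Sigma_R}$. Since $q>m$, it has a representative that is continuous on $\overline\Sigma_R$ and extends $u|_{\partial\Sigma_R}$. Morrey's inequality, applied to a lifting of $\tau\circ U$ on $\Sigma_R$, gives
\[
 H^q\le CR^{q-m}\int_{\Sigma_R}|\D U|^q.
\]
Integrating with respect to $\mathrm dR/R$, we get
\[
 L'H^q\le C\int_{A_{L'}}\frac{|\D U|^q}{|x|^{m+1-q}}\dif x.
\]
If $\W_M(U)$ is finite, \eqref{eq:Lq1} allows us to take $L'=1$ and gives the first lower bound. If $\W_{\Hy^{m+1}}(U)$ is finite, \eqref{eq:Lq2} allows us to take $L'=L$ and gives the second.
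\end{proof}

\subsection{Long cylinders}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(i)]
Fix a smooth convex function $\psi\colon\R\to[0,\infty)$ that vanishes on $(-\infty,0]$ and satisfies $\psi(1)=1$. For $H\ge1$, let
\[
 \N_H=\{(v,s)\in\R^m\times\R:|v|^2+\psi(|s|-2H)=1\}.
\]
This is a cylinder closed by two caps whose shape does not depend on $H$. Its reach is therefore bounded below independently of $H$. Let $\tau(v,s)=s\bmod1$.

Set $h(\sigma,\omega)=(\omega,\sigma)$ for $|\sigma|\le2H$. For $2H\le|\sigma|\le2H+1$, let $h$ be a fixed Lipschitz contraction of the sphere in the corresponding cap, and let $h$ be constant on each remaining half-cylinder.

If $w\colon\overline\B{}^m\to\N_H$ extends $h(\sigma,\cdot)$ for some $\sigma\in[0,H]$, then its component $v$ vanishes somewhere, by Brouwer's theorem. At such a point $|s|=2H+1$. Hence $h(\sigma,\cdot)$ has depth at least $H$.

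Proposition~\ref{prop:neck} with $\lambda=1$ and $L=H$ gives a map $u$ with $\E(u)\le CH$, all of whose extensions satisfy $\W_M(U)\ge cH^\kappa$. It remains to dilate $\N_H$ by a fixed factor so that its reach is at least $1$, and to take $H$ proportional to $E$.
\end{proof}

\subsection{A fixed compact target}

We now find long cylinders of logarithmic width inside one compact manifold. Following \cite{BR}, we use a loop $a$ whose $H$-th power is homotopic to a loop of length $O(\ln H)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(ii)]
\emph{Step 1: the target.} Let $Y_0$ be the quotient of $\T\times[0,1]$ by the identifications $(s,0)\sim(2s,1)$. Let $a(s)=[(s,1)]$ and $o=a(0)$. The group $\pi_1(Y_0,o)$ is the Baumslag--Solitar group $\langle a,b\mid b^{-1}ab=a^2\rangle$, in which $a$ has infinite order. Attach a further loop $e$ to $Y_0$ at $o$. Call the resulting space $Y$, and let $Y_1\subset Y$ be the union of the circles $a$ and $e$. The homomorphism
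\begin{equation}\label{eq:inj}
 \pi_1(Y_1)=\langle a\rangle*\langle e\rangle\longrightarrow\pi_1(Y_0)*\langle e\rangle=\pi_1(Y)
\end{equation}
is injective. Define $\vartheta\colon Y_1\to\T$ by $\vartheta(a(s))=s$ and by $\vartheta=0$ on $e$. Fix $v_0\in\Sp^{m-1}$ and set
\[
 X=\bigl(Y\times\T\times\{v_0\}\bigr)\cup\bigl\{(p,\vartheta(p),v):p\in Y_1,\ v\in\Sp^{m-1}\bigr\}\subset Y\times\T\times\Sp^{m-1}.
\]

Up to a bi-Lipschitz homeomorphism, $X$ is a compact connected polyhedron in some Euclidean space. It is thus a retract of a bounded open neighbourhood $O$. Choose a smooth function $\zeta$ that equals $1$ on $X$, is negative outside a compact subset of $O$ and has $0$ as a regular value. Let $\N$ be the component of the compact hypersurface $\{(\xi,s):s^2=\zeta(\xi)\}$ that contains $X\times\{1\}$, and identify this last set with $X$.

Then $\N$ retracts continuously onto $X$. Compose this retraction with the $\T$-coordinate of $X$, and let $\tau\colon\N\to\T$ be a smooth map at uniform distance less than $1/4$ from the result.

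\emph{Step 2: a family of spheres.} Define $F\colon\R\times[0,\infty)\to Y_0$ by
\[
 F(s,l)=[(2^{-j}s,\,l-j+1)]\qquad\text{for }j-1\le l\le j,\quad j=1,2,\dots
\]
This map is continuous, $F(s,0)=a(s)$, $|\partial_lF|\le C$ and $|\partial_sF|\le C2^{-l}$.

Let $\lambda\ge1$ be an integer and let $H=2^\lambda$. For $s\in[-\lambda,H]$, write $s_\pm=\max\{\pm s,0\}$. Let $p_s$ be the image under $F$ of the polygonal path
\[
 (0,0)\to(0,\lambda-s_-)\to(s_+,\lambda-s_-)\to(s_+,0),
\]
where each segment is run at constant speed in unit time. The path $p_s$ has speed at most $C\lambda$, and $|\partial_sp_s|\le C$. The path $p_{-\lambda}$ is constant, and $p_H$ is a loop in the class $a^H$.

Let $\Gamma_s\colon[-1,1]\to Y$ run through $p_s$ backwards, then $e$, then $p_s$, on three equal subintervals of $[-\frac12,\frac12]$, and let it be equal to $a(s_+)$ elsewhere.

Choose a Lipschitz map $\beta\colon\Sp^{m-1}\to\Sp^{m-1}$ with the following properties. It is even in the last coordinate $\omega_m$. It equals $v_0$ exactly on $\{|\omega_m|\le\frac12\}$. The map $\beta_+$, equal to $\beta$ on the upper hemisphere and to $v_0$ on the lower one, has degree $1$. Then
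\[
 f_s(\omega)=\bigl(\Gamma_s(\omega_m),\ s_+\bmod1,\ \beta(\omega)\bigr)
\]
takes its values in $X$. It is $C\lambda$-Lipschitz in $\omega$ and $C$-Lipschitz in $s$.

The map $f_{-\lambda}$ does not depend on $\lambda$ and takes its values in $e\times\{0\}\times\Sp^{m-1}\subset X$. Its first component factors through an interval and $\beta$ factors through a hemisphere. Hence $f_{-\lambda}$ has a Lipschitz contraction in $X$, which we fix.

\emph{Step 3: the sphere $f_H$ has depth at least $H/2$.} In view of the retraction and of the choice of $\tau$, it suffices to prove that if $w=(w_1,w_2,w_3)\colon\overline\B{}^m\to X$ is a continuous extension of $f_H$, then the liftings of $w_2$ have oscillation at least $H$.

Let $\Omega$ be the component of the relatively open set $\{w_3\ne v_0\}$ that contains the cap $\{\omega\in\Sp^{m-1}:\omega_m>\frac12\}$. If $\Omega$ did not meet the opposite cap, the map equal to $w_3$ on $\Omega$ and to $v_0$ elsewhere would be a continuous extension of $\beta_+$ to the ball, which is impossible. So there is a path $\varsigma$ in $\Omega$ from the south pole to the north pole.

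By the definition of $X$, the loop $w_1\circ\varsigma$ lies in $Y_1$, and $w_2\circ\varsigma=\vartheta\circ w_1\circ\varsigma$. The path $\varsigma$ is homotopic in the ball to a meridian, so $w_1\circ\varsigma$ represents $a^{-H}ea^H$ in $\pi_1(Y)$. By the injectivity of \eqref{eq:inj}, it represents the same word in the free group $\pi_1(Y_1)$. This word is reduced. The lifting of the loop to the universal covering tree of $Y_1$ therefore passes through the vertex $a^{-H}$. At that time, the lifting of $w_2\circ\varsigma$ that starts at $0$ takes the value $-H$.

\emph{Step 4: conclusion.} Let $L=H/\lambda\ge1$, and set
\[
 h(\sigma,\cdot)=f_{H-\lambda(|\sigma|-L)_+}\qquad\text{for }|\sigma|\le2L+1.
\]
For $2L+1\le|\sigma|\le2L+2$, let $h$ be the fixed contraction of $f_{-\lambda}$, and let $h$ be constant beyond. The map $h$ is $C\lambda$-Lipschitz and $\N$ is compact, so Proposition~\ref{prop:neck} applies with $\Lambda$ independent of $\lambda$. We obtain a map $u$ with $\E(u)\le C2^\lambda\lambda^{m-1}$, all of whose extensions satisfy
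\[
 \W_M(U)\ge cH^{m+1}\quad\text{for each }M,\qquad\W_{\Hy^{m+1}}(U)\ge cH^{m+2}/\lambda.
\]
Given a large $E$, take the largest $\lambda$ such that $C2^\lambda\lambda^{m-1}\le E$. Then $\lambda\le C\ln E$ and $H\ge cE/(\ln E)^{m-1}$, which gives the announced bounds.
\end{proof}

\subsection{Targets with an infinite lower homotopy group}

The last argument follows the pattern of the analytical obstructions in \cite{Bethuel,MVS}. The constants may depend on $\N$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:linear}]
Let $k\le m-1$ be the first index such that $\pi_k(\N)$ is infinite, and let $q=m+\frac12$. We claim that for every integer $\lambda\ge1$ there is a $C\lambda$-Lipschitz map $f\colon\R^k\to\N$, constant outside $\B^k_1$, with the following property. For every $R\ge1$, every map $w\in W^{1,q}(\B^k_R,\N)$ that is homotopic to $f$ relative to the boundary satisfies
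\begin{equation}\label{eq:class}
 \int_{\B^k_R}|\D w|^k\ge c\lambda^k.
\end{equation}

If $k=1$, the universal covering $\widetilde\N$ has infinite diameter. We take for $f$ a loop that minimizes length in its based homotopy class and has length between $\lambda$ and $\lambda+2\diam\N$.

If $k\ge2$, then $\widetilde\N$ is compact. By Serre's theorems \cite{Serre}, $\pi_k(\widetilde\N)$ is finitely generated, and the Hurewicz map $\pi_k(\widetilde\N)\otimes\R\to H_k(\widetilde\N;\R)$ is an isomorphism because the lower homotopy groups are finite. Hence there are a closed $k$-form $\varpi$ on $\widetilde\N$ and a smooth map $f_0\colon\R^k\to\widetilde\N$, constant outside $\B^k_1$, with $\int f_0^*\varpi\ne0$. Place at least $c\lambda^k$ copies of $f_0$, rescaled by $1/\lambda$, in disjoint balls inside $\B^k_1$, and project to $\N$ to obtain $f$. The integral of $\varpi$ over a lifting is a homotopy invariant, which gives \eqref{eq:class}.

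Write $y=(y_1,y_2)\in\R^k\times\R^{m-k}$. Let $u(y)=f(\zeta(y)y_1)$, where $\zeta\in C_c^\infty(\B^m_4)$ equals $1$ on $\B^m_3$. The map $u$ is $C\lambda$-Lipschitz and constant outside $\B^m_4$, so $\E(u)\le C\lambda^m$.

Let $U$ be an extension of $u$ with $\W_M(U)<\infty$. By \eqref{eq:Lq1}, $U\in W^{1,q}(\B^+_4,\N)$. Since $q>k+1$, for almost every $y_2\in\B^{m-k}_1$ the restriction of $U$ to the half-ball $\{(y_1,y_2,t):|y_1|^2+t^2<4,\ t>0\}$ is continuous up to the boundary, and it equals $f$ on the flat part of the boundary. For almost every $R\in(1,2)$, its restriction to the hemisphere of radius $R$ is in $W^{1,q}$. After a bi-Lipschitz identification of this hemisphere with $\B^k_R$, it is homotopic to $f$ relative to the boundary. Integrating \eqref{eq:class} over $R$ and $y_2$ and using \eqref{eq:Lq1}, we get
\[
 c\lambda^k\le\int_{\B^+_4}|\D U|^k\le C\,\W_M(U)^{\frac k{m+1}}.
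\]
Thus $\W_M(U)\ge c\lambda^{m+1}$. Taking $\lambda$ of order $E^{1/m}$ completes the proof.
\end{proof}

\end{document}
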